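\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\RR{{\mathcal R}}
\def\ind{{\rm ind}}
\def\ord{{\rm ord}}
\def\Disc{{\rm Disc}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{Galois groups of random polynomials\\ with arbitrarily distributed coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw the coefficients of a monic polynomial of degree $n$ from $n$ arbitrary
sets, each consisting of $N$ rational numbers. How many of the $N^n$ resulting
polynomials can have Galois group smaller than $S_n$? For the integers in an
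interval centered at zero, the answer $O(N^{n-1})$ was conjectured by van der
Waerden and proven by Bhargava. We prove that this exponent is universal: for
every $n\geq 6$, the number is $O(N^{n-1+\epsilon})$, with no hypothesis on the
sets or on the heights of their elements. We also prove that only
$O(N^{6n/7+2})$ of the exceptions can be irreducible. The arithmetic input is
the recently proven uniform Bombieri--Lang theorem.
\end{abstract}

\section{Introduction}

For $f(x)=x^n+a_1x^{n-1}+\cdots+a_n\in\Q[x]$, let $G_f$ be the Galois group of
$f$, acting on its roots. Given sets $T_1,\ldots,T_n\subset\Q$ of cardinality
$N$, consider the number of $f$ with $a_i\in T_i$ for all $i$ and
$G_f\neq S_n$. Let $U_n(N)$ be the {\it maximum} of this number over all
choices of the sets. Taking $0\in T_n$ shows that $U_n(N)\geq N^{n-1}$.

The classical case is that in which each $T_i$ consists of the integers in
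$[-H,H]$. There van der Waerden~\cite{vdw} conjectured the bound $O(H^{n-1})$
for $n\geq3$. Gallagher~\cite{Gallagher} obtained $O(H^{n-1/2}\log H)$, Chow and
Dietmann~\cite{CD} treated cubics and quartics, and Bhargava~\cite{Bhargava}
proved the conjecture in every degree. The strong form of the conjecture says
that only $o(H^{n-1})$ of the exceptions are irreducible. It was proven for
$n\geq40$ by Anderson, Chow, Dietmann, Hokken, Koymans, Lemke Oliver, Sawin, and
Shusterman, and then in general by Entin; see~\cite[\S1.1]{BP} for an account.
Most recently, Ben-Porath~\cite{BP} has bounded the number of irreducible
exceptions by $O(H^{\lceil n/2\rceil+1})$ for $n\geq6$. In other directions,
O'Dorney~\cite{ODorney} has treated boxes with some coefficients prescribed, and
Pham and Xu~\cite{PX} have given a criterion for irreducibility with high
probability under more general distributions.

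These counts for boxes depend on the coefficients being small, or well
distributed modulo primes. An arbitrary set has neither property. Its elements
may have any height, and they may all be congruent modulo every prime below any
given bound. We prove that the exponent nevertheless survives:

\begin{theorem}\label{main1}
For every $n\geq 6$ and $\epsilon>0$, we have $U_n(N)=O(N^{n-1+\epsilon})$.
\end{theorem}

\noindent
Throughout, implied constants in the theorems depend only on $n$ and $\epsilon$.
Thus $U_n(N)=N^{n-1+o(1)}$. In fact, any distributions may be used, and six
random coefficients suffice:

\begin{theorem}\label{main2}
Let $n\geq6$, and fix any $a_1,\ldots,a_{n-6}\in\Q$. Let $a_{n-5},\ldots,a_n$ be
independent $\Q$-valued random variables, none of which takes any value with
probability greater than $p$. Then
$$\Pr(G_f\neq S_n)=O(p^{1-\epsilon}).$$
The probability that $G_f\neq S_n$ and $f$ has no rational root is $O(p)$.
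\end{theorem}

Some condition on the degree is necessary, as a construction of Alon, Ruzsa, and
Solymosi~\cite{ARS} shows. Consider the polynomials $(x-uw/v)(x-vz/w)$, for
positive integers $u,z\leq M^4$ and coprime $v,w\leq M$. There are
$\gg M^{10-\epsilon}$ of them, while each coefficient takes $O(M^8)$ values.
Hence $U_2(N)\gg N^{5/4-\epsilon}$.

\medskip\noindent
{\bf Specific Galois groups.}
The strong form of van der Waerden's conjecture also holds for arbitrary sets
once $n\geq18$, and with a saving that grows linearly in $n$:

\begin{theorem}\label{main3}
Let $n\geq6$, and let $T_1,\ldots,T_n\subset\Q$ have cardinality $N$. The number
of irreducible $f$ with $a_i\in T_i$ for all $i$ and $G_f\neq S_n$ is
$O(N^{n-\lfloor (n-4)/7\rfloor})$.
\end{theorem}

\noindent
For even $n$, the polynomials $g(x^2)$ show that the saving cannot exceed $n/2$.

Theorem~\ref{main3} follows from a bound for individual groups. For
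$G\subset S_n$, let $U_n(G,N)$ be the maximum, over all choices of the sets, of
the number of separable $f$ for which $G_f$ is conjugate to a subgroup of $G$.
As in~\cite{Bhargava}, write $\ind(g)$ for $n$ minus the number of cycles of
$g$, and $\ind(G)$ for the least index of a nonidentity element of $G$.

\begin{theorem}\label{main4}
Let $1\neq G\subset S_n$, and let $k$ be an integer with $1\leq k\leq n/2$. Let
$W$ be any of the following numbers:
\begin{enumerate}
\item[{\rm (a)}] $n(n-1)/\ind(G);$
\item[{\rm (b)}] $(k-1)(2n-k)/2$, if $G\subset A_n;$
\item[{\rm (c)}] $n(m+l-2)/2$, if $G$ preserves a partition into $l$ blocks of size $m;$
\item[{\rm (d)}] $\binom m2+\binom{n-m}2$, if $G\subset S_m\times S_{n-m}$.
\end{enumerate}
Then $U_n(G,N)=O(N^{n-k})$, provided that
\begin{equation}\label{condition}
W+2k(n-k+1)<\binom n2.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
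Let $n\geq6$.
\begin{enumerate}
\item[{\rm (a)}] $U_n(A_n,N)=O(N^{n-\lfloor (n-1)/5\rfloor})$.
\item[{\rm (b)}] If $G\neq A_n,S_n$ is primitive, then
$U_n(G,N)=O(N^{n/2+cn^{3/4}})$ for an absolute constant $c$.
\item[{\rm (c)}] If $2\leq m\leq n/2$, then
$U_n(S_m\times S_{n-m},N)=O(N^{n-\lfloor m/4\rfloor})$.
\end{enumerate}
\end{corollary}

We have not been able to remove the $\epsilon$ from Theorem~\ref{main1}, so it
does not contain Bhargava's bound for boxes. We also leave open the degrees $3$,
$4$, and $5$, and we do not expect the constant $1/7$ to be optimal. All of the
upper bounds above rest on the uniform Bombieri--Lang theorem of Alp\"oge et
al.~\cite{UBL}, stated below as Theorem~\ref{ubl}. According
to~\cite[Remark~2.17]{BP}, its proof is at present available only as a Lean
formalization.

\medskip\noindent
{\bf Methods and sketch of proof.}
Ben-Porath~\cite{BP} applies Theorem~\ref{ubl} to slices of $\A^n/G$ obtained by
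fixing general linear forms in the coefficients. On a box, such a form takes
$O(H)$ values. On a product of arbitrary sets it may take $N^n$ values, so we
can afford to fix only the coefficients themselves. To prove
Theorem~\ref{main2}, we separate two cases.

\medskip\noindent
{\bf Case I.}
If $f$ has no rational root, we vary only the constant term. The relevant
resolvent curves have genus at least two, and so carry a bounded number of
rational points. This is a direct use of uniform boundedness in the sense of
Caporaso, Harris, and Mazur~\cite{CHM}.

\medskip\noindent
{\bf Case II.}
The polynomials with a rational root are easy to count in a box, but here they
are the main difficulty. The variety of polynomials with a marked root is
rational, and so are its coordinate slices. We therefore consider many
polynomials at once. We link $2\ell$ of them into a chain by making them share
coefficients, and fix all but $2\ell-2$ of the coefficients that occur. Our main
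geometric result is that the variety of such chains, with a root marked on each
polynomial, is of general type for {\it every} $\ell\geq2$. Counting chains then
gives the exponent $n-1+1/\ell$.

The pattern of sharing matters. We alternate between the coefficients of $x,x^4$
and those of $x^2,x^3$. Since $1+4=2+3$, the Jacobian of each step depends only
on a ratio of roots, and this prevents poles from accumulating along the chain.
Uniform bounds for rational points have been combined with extremal graph theory
before, for instance in~\cite{AABL,SS}, and our count of chains is modelled on
the bound of Faudree and Simonovits~\cite{FS} for graphs without theta subgraphs.

\medskip
To prove Theorem~\ref{main4}, we fix $a_1,\ldots,a_{n-k}$. If one root becomes
large, then the fixed power sums force more than $n-k$ roots to become large and
to separate. This makes top-degree differential forms in the roots vanish to
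high order at infinity, on every subvariety of codimension less than~$k$. The
forms that we use for parts (a) and (b), and the induction on subvarieties, are
taken from~\cite{BP}.

\medskip\noindent
{\bf Organization.}
Section~2 collects the tools concerning rational points and general type.
Sections~3 and~4 contain the geometry for Cases I and II, respectively. We prove
Theorems~\ref{main1} and~\ref{main2} in Section~5, Theorem~\ref{main4} in
Section~6, and Theorem~\ref{main3} and Corollary~\ref{cor} in Section~7.

\section{Preliminaries on varieties of general type}

An irreducible variety is of {\it general type} if a smooth projective model of
it has big canonical class. We quote the uniform Bombieri--Lang theorem in the
form given in~\cite[Theorem~2.16]{BP}.

\begin{theorem}[Alp\"oge et al.~\cite{UBL}]\label{ubl}
For each $D\geq1$ there is a constant $C_D$ with the following property. Let
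$M\leq D$, and let $X\subset\overline\Q^M$ be cut out by polynomials of degree
at most $D$. Then $X\cap\Q^M$ is contained in a union of at most $C_D$
irreducible closed subsets of $X$, each cut out by polynomials of degree at most
$C_D$, and each either a point or a positive-dimensional variety not of general
type.
\end{theorem}

We use it through the following consequence; compare~\cite[Proposition~3.6]{BP}.

\begin{proposition}\label{exceptional}
Let $\pi:X\to B$ be a morphism of affine varieties over $\Q$. There are a
constant $C$ and a constructible set $E\subset X(\C)$ such that:
\begin{enumerate}
\item[{\rm (i)}] each fiber of $\pi$ has at most $C$ rational points outside $E;$
\item[{\rm (ii)}] if $B'\subset B$ is closed, $X'=\pi^{-1}(B')$ is geometrically
irreducible, and all components of a general nonempty fiber of $\pi|_{X'}$ are of
general type, then $E\cap X'$ is not dense in $X'$.
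\end{enumerate}
\end{proposition}

\begin{proof}
For a complex projective variety $Y$, let $Z_\delta(Y)$ be the union of its
positive-dimensional irreducible subvarieties of degree at most $\delta$ that are
not of general type. A lemma of Davidson and Wooley (see~\cite[Lemma~2.18]{BP})
says that $Z_\delta(Y)$ is not dense if $Y$ is irreducible of general type, and
that the union of the $Z_\delta(Y_b)$ over the fibers of a projective family is
constructible.

Embed $X$ in $\A^M\times B$, let $\overline X$ be its closure in $\P^M\times B$,
and set $E=X\cap\bigcup_b Z_\delta(\overline X_b)$. The fibers of $\pi$ are cut
out by equations of bounded degree, so (i) follows from Theorem~\ref{ubl} for
large $\delta$. The set $E$ is not dense in any general type component of a
fiber. A dense constructible subset of $X'$ would contain a dense open set, and
so would be dense in a general fiber. This proves~(ii).
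\end{proof}

To recognize general type, we measure differential forms against logarithmic
ones. Let $D$ be a prime divisor on a normal complex variety of dimension $r$,
with function field $F$. Put $|h|=2^{-\ord_D(h)}$ for $h\in F$. Choose local
coordinates $t,y_2,\ldots,y_r$ at a general point of $D$, with $D=\{t=0\}$.
Write a rational differential form $\omega$ in the basis obtained from
$dt/t,dy_2,\ldots,dy_r$, and let $\|\omega\|$ be the largest absolute value of a
coefficient. We do the same for $q$-canonical forms, i.e., $q$th tensor powers
of top-degree forms multiplied by functions. This norm is independent of the
coordinates, and has the following properties.

\begin{itemize}
\item[(N1)] We have $\|dh\|\leq|h|$ and
$\|\omega\wedge\eta\|\leq\|\omega\|\,\|\eta\|$.

\item[(N2)] A $q$-canonical form satisfies $\|\omega\|=|t|^{q+\ord_D(\omega)}$.
So it is regular along $D$ if $\|\omega\|\leq|t|^q$, and vanishes along $D$ if
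the inequality is strict. For $q=1$, regularity is equivalent to $\|\omega\|<1$.

\item[(N3)] If $|\cdot|$ is extended to a finite extension of $F$, then norms
are unchanged by pullback. Indeed, if $t$ is a unit times $\tau^e$ for a
uniformizer $\tau$, then $dt/t$ differs from $e\,d\tau/\tau$ by a regular form.
\end{itemize}

Now let $X\to B$ be a dominant morphism of irreducible complex varieties, of
positive relative dimension. Choose smooth projective models with a morphism
$\widehat X\to\widehat B$. A prime divisor on $\widehat X$ is {\it horizontal} if
it dominates $\widehat B$. In that case $|h|=1$ for all nonzero $h\in\C(B)$.

\begin{lemma}\label{criterion}
Suppose that $\C(X)$ is algebraic over $\C(B)(h_1,\ldots,h_s)$, where
$h_i\in\C(X)$. Let $\omega$ be a nonzero pluricanonical form that is regular
along every horizontal divisor, and vanishes along each horizontal divisor on
which some $h_i$ has a pole. Then every component of a general fiber of $X\to B$
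is of general type.
\end{lemma}

\begin{proof}
For large $e$, the forms $\omega^e,h_1\omega^e,\ldots,h_s\omega^e$ have no
horizontal poles. By adjunction, they restrict to regular pluricanonical forms
on a general fiber of $\widehat X\to\widehat B$. The map that they define is
given by $(h_1,\ldots,h_s)$, which is generically finite on each component of
such a fiber.
\end{proof}

We also use the Schwartz--Zippel bounds. A nonzero complex polynomial of degree
$D$ in $M$ variables has at most $DN^{M-1}$ zeros on a product of $M$ sets of
cardinality $N$. More generally, a fixed $r$-dimensional subvariety of $\A^M$
contains $O(N^r)$ points of such a product, uniformly in the sets.

\section{Results on varying the constant term}

\begin{proposition}\label{pencil}
Let $h\in\Q[x]$ be monic of degree $n\geq6$. For all but $O_n(1)$ values of
$a\in\Q$, there are only $O_n(1)$ values of $b\in\Q$ for which $f=h+ax+b$ is
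inseparable, or has a factor over $\Q$ of degree between $2$ and $n-2$, or is
irreducible with $G_f\neq S_n$.
\end{proposition}

\begin{proof}
First regard $a$ as an indeterminate. The critical points $c_1,\ldots,c_{n-1}$
of $h+ax$ are distinct. So are the critical values $v_i=h(c_i)+ac_i$, because
$dv_i/da=c_i$. Hence the double discriminant $\Disc_b(\Disc_x f)$ is a nonzero
polynomial in $a$ of bounded degree. Fix $a\in\Q$ that is not one of its roots.

The cover $f=0$ of the $b$-line now has a transposition as monodromy at each of
$n-1$ points, and an $n$-cycle at infinity. Its geometric monodromy group is
transitive and generated by transpositions, so it is $S_n$. Thus, for
$G\subset S_n$, the part $C_G$ of $\A^n/G$ lying over this line is a
geometrically irreducible curve, cut out by equations of bounded degree. If $f$
is separable and $G_f$ is conjugate to a subgroup of $G$, then $b$ lifts to
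$C_G(\Q)$. By Theorem~\ref{ubl}, it suffices to show that the relevant curves
have genus $g\geq2$.

Let $M=[S_n:G]$. Suppose that $G$ contains $\tau$ transpositions, and that an
$n$-cycle has $\nu$ orbits on $S_n/G$. A transposition fixes $M\tau/\binom n2$
cosets, so the Riemann--Hurwitz formula gives
\begin{equation}\label{rh}
\frac{2g-2}{M}=\frac1n\left(\binom n2-\tau\right)-1-\frac{\nu}{M}.
\end{equation}

Let $G=S_m\times S_{n-m}$ with $2\leq m\leq n/2$. Each orbit of an $n$-cycle on
$m$-element subsets has length at least $n/m$, and one has length $n$. Thus
$\nu/M<m/n$, and (\ref{rh}) exceeds $m(n-m-1)/n-1$. The latter is nonnegative
for $n\geq6$.

Next, let $G\neq S_n$ be transitive. Call $i$ and $j$ equivalent if $i=j$ or
$(i\,j)\in G$. The classes form a block system, with blocks of some size
$m\leq n/2$, and (\ref{rh}) equals $(n-m)/2-1-\nu/M$. This is positive if $m=1$.
If $m>1$, then $G$ does not contain $A_n$, so $S_n$ acts faithfully on $S_n/G$
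and $\nu<M$. Thus (\ref{rh}) is positive when $n-m\geq4$. In the remaining case
$(n,m)=(6,3)$, we may enlarge $G$ to $S_3\wr S_2$. A $6$-cycle has orbits of
lengths $1,3,6$ on the ten cosets, which gives $g=2$.
\end{proof}

\section{Chains of polynomials with marked roots}\label{chains}

Fix a monic polynomial $P$ of degree $n\geq6$ that is divisible by $x^6$. We
consider the polynomials
\begin{equation}\label{family}
P(x)+t_5x^5+t_4x^4+t_3x^3+t_2x^2+t_1x+t_0,
\end{equation}
and group their six free coefficients into the pairs $(t_1,t_4)$, $(t_2,t_3)$,
and $(t_0,t_5)$.

Let $\ell\geq2$. A {\it chain} is a point
$$(u_0,\ldots,u_\ell;\,w_1,w_1',\ldots,w_\ell,w_\ell')\in(\A^2)^{3\ell+1}.$$
We read $u_j$ as a value of $(t_1,t_4)$ if $j$ is even, and as a value of
$(t_2,t_3)$ if $j$ is odd. We read $w_j=(b_j,c_j)$ and $w_j'=(b_j',c_j')$ as
values of $(t_0,t_5)$. For $1\leq j\leq\ell$, let $f_j$ be the polynomial
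(\ref{family}) specified by $u_{j-1},u_j,w_j$, and let $g_j$ be the one
specified by $u_{j-1},u_j,w_j'$.

Let $X_P$ be the variety of chains together with numbers $r_j,s_j$ such that
$$f_j(r_j)=g_j(s_j)=0\qquad(1\leq j\leq\ell).$$
Solving for the constant terms $b_j,b_j'$ shows that $X_P$ is an affine space,
so it is irreducible. It is finite and surjective over the space of chains. Let
$$\pi:X_P\to B=\A^{4\ell+4}$$
record the two ends $u_0,u_\ell$ and all the pairs $w_j,w_j'$. This map is
surjective, of relative dimension $2\ell-2$.

\begin{theorem}\label{chaintheorem}
For every $P$ and every $\ell\geq2$, all components of a general fiber of $\pi$
are of general type.
\end{theorem}

\begin{proof}
We construct a top-degree form $\Psi$ satisfying the hypotheses of
Lemma~\ref{criterion}. Regarding $u_j$ as a column vector, the equations of
$X_P$ are
\begin{equation}\label{step}
L_ju_{j-1}+M_ju_j+
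\begin{pmatrix} b_j+c_jr_j^5+P(r_j)\\[2pt] b_j'+c_j's_j^5+P(s_j)\end{pmatrix}=0.
\end{equation}
Here, for odd $j$,
$$L_j=\begin{pmatrix} r_j&r_j^4\\ s_j&s_j^4\end{pmatrix},\qquad
M_j=\begin{pmatrix} r_j^2&r_j^3\\ s_j^2&s_j^3\end{pmatrix},$$
while for even $j$ the two matrices are interchanged. Put
$$\Delta_j=r_j^2s_j^2(s_j-r_j),\qquad \rho_j=\frac{r_j}{s_j}+1+\frac{s_j}{r_j}.$$
Then $(\det L_j,\det M_j)$ is $(\rho_j\Delta_j,\Delta_j)$ for odd $j$, and
$(\Delta_j,\rho_j\Delta_j)$ for even $j$. In particular, (\ref{step}) can be
solved successively for $u_1,\ldots,u_\ell$. So the $r_j$, $s_j$, $w_j$, $w_j'$
and $u_0$ are birational coordinates on $X_P$, and the $r_j,s_j$ generate
$\C(X_P)$ over $\C(B)$.

Write $[du_j]$ for the wedge of the differentials of the two coordinates of
$u_j$. Write $[dw]$ for the wedge of the differentials of all $4\ell$ variables
$b_j,c_j,b_j',c_j'$. Set
$$\Theta=\bigwedge_{j=1}^\ell\frac{dr_j}{r_j}\wedge\frac{ds_j}{s_j},\qquad
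\Omega_j=\Theta\wedge[dw]\wedge[du_j].$$
Modulo the differentials of $r_j,s_j,w_j,w_j'$, equation (\ref{step}) gives
$\det L_j\,[du_{j-1}]\equiv\det M_j\,[du_j]$. Therefore
$$\Omega_j=\lambda_j\Omega_0,\qquad\text{where}\quad
\lambda_j=\prod_{\substack{i\leq j\\ i\text{ odd}}}\rho_i
\prod_{\substack{i\leq j\\ i\text{ even}}}\rho_i^{-1}.$$
The form that we need is
\begin{equation}\label{psi}
\Psi=\Omega_0\prod_{j\text{ even}}\rho_j^{-1}
=\Omega_\ell\prod_{j\text{ odd}}\rho_j^{-1}.
\end{equation}
Fix a horizontal divisor, with uniformizer $t$. We estimate $\|\Psi\|$ in two
ways.

\medskip\noindent
{\it The estimate from the ends.}
Put $z=r_j/s_j$. The $j$th factor of $\Theta$ equals $(dz/z)\wedge(ds_j/s_j)$,
and so has norm at most $1$. Also $\rho_j=(z-\zeta)(z-\zeta^2)/z$, where $\zeta$
is a primitive cube root of unity. If $|\rho_j|<1$, then $|z|=1$, and
$|\rho_j|=|z-\zeta|$ for one of the two choices of $\zeta$. In that case (N1)
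gives $\|dz/z\|\leq|\rho_j|$. Hence
\begin{equation}\label{theta}
\|\Theta\|\leq\prod_{j=1}^\ell\min\{1,|\rho_j|\}.
\end{equation}
The coordinates of $B$ have absolute value $1$, so both $\|\Omega_0\|$ and
$\|\Omega_\ell\|$ are at most $\|\Theta\|$. Using the first expression in
(\ref{psi}) for odd $k$, and the second for even $k$, we get
\begin{equation}\label{first}
\|\Psi\|\leq\min\{1,|\rho_k|\}\qquad(1\leq k\leq\ell).
\end{equation}

\medskip\noindent
{\it The estimate from the $k$th link.}
Choose $y\in\{b_k,c_k\}$ and $y'\in\{b_k',c_k'\}$. Let $\xi\in\{1,r_k^5\}$ and
$\xi'\in\{1,s_k^5\}$ be their coefficients in (\ref{step}). Let $[dw]^*$ be
$[dw]$ with $dy$ and $dy'$ omitted, and set
$$\Phi=\Theta\wedge[dw]^*\wedge[du_0]\wedge[du_\ell].$$
Apart from $\Theta$, only coordinates of $B$ occur, so $\|\Phi\|\leq\|\Theta\|$.

To compare $\Phi$ with $\Psi$, work modulo the one-forms occurring in $\Theta$,
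$[dw]^*$, and $[du_0]$. By (\ref{step}), the differentials of
$u_1,\ldots,u_{k-1}$ are then zero, and
$$[du_k]\equiv\frac{\xi\xi'}{\det M_k}\,dy\wedge dy',\qquad
[du_\ell]\equiv\frac{\lambda_\ell}{\lambda_k}\,[du_k].$$
Thus $\Phi=\pm\,\xi\xi'\lambda_\ell(\lambda_k\det M_k)^{-1}\Omega_0$.
Substituting in (\ref{psi}) gives, for either parity of $k$,
$$\Psi=\pm\frac{\Delta_k}{\xi\xi'}\;\Phi
\prod_{\substack{j<k\\ j\text{ even}}}\rho_j^{-1}
\prod_{\substack{j>k\\ j\text{ odd}}}\rho_j^{-1}.$$
Each $\rho_j$ occurs here with exponent $0$ or $-1$. So (\ref{theta}) absorbs the
entire product, however long the chain is, and
$\|\Psi\|\leq|\Delta_k/\xi\xi'|$. Choose $y,y'$ so as to maximize $|\xi\xi'|$.
Writing $\mu(h)=\min\{|h|,|h|^{-1}\}$, we obtain
\begin{equation}\label{second}
\|\Psi\|\leq\mu(r_k)^2\,\mu(s_k)^2\,
\frac{|r_k-s_k|}{\max\{1,|r_k|\}\max\{1,|s_k|\}}\qquad(1\leq k\leq\ell).
\end{equation}
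Each of the three factors on the right is at most $1$.

\medskip\noindent
{\it Conclusion.}
If some $r_k$, $s_k$, $r_k-s_k$, or $\rho_k$ is not a unit, then (\ref{first})
and (\ref{second}) give $\|\Psi\|<1$. If all of them are units, then by
(\ref{psi}) the form $\Psi$ is a unit times a wedge of differentials of regular
functions. In both cases $\Psi$ is regular along the divisor. If some $r_k$ or
$s_k$ has a pole, then (\ref{second}) gives $\|\Psi\|\leq|t|^2$, so $\Psi$
vanishes along the divisor. Lemma~\ref{criterion}, applied to the functions
$r_j,s_j$, completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{main1} and~\ref{main2}}

Fix $P\in\Q[x]$ as in Section~\ref{chains}, and let each of $t_0,\ldots,t_5$ in
(\ref{family}) range over a set of $N$ rational numbers. We count the resulting
$f$ with $G_f\neq S_n$. All estimates will be uniform in $P$ and in the sets.

\subsection*{Case I: $f$ has no rational root}

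Such an $f$ has one of the three properties listed in Proposition~\ref{pencil}.
Once $t_2,\ldots,t_5$ are fixed, that proposition leaves $O(N)$ choices for
$(t_0,t_1)$. So there are $O(N^5)$ polynomials in this case.

\subsection*{Case II: $f$ has a rational root}

Fix $\ell\geq2$. Apply Proposition~\ref{exceptional} to the family of all the
maps $X_P\to B$, with the coefficients of $P$ included among the coordinates of
the base. This gives $C$ and $E$ depending only on $n$ and $\ell$. By
Theorem~\ref{chaintheorem}, the set $E\cap X_P$ is not dense in $X_P$. Hence its
image in the space of chains is not dense either.

As $P$ varies, these images form a constructible family, described by a fixed
finite list of polynomial equations and inequations. Each image therefore lies
in the zero set of a nonzero polynomial $F=F_P$ of degree at most $D$, where
$D\geq1$ depends only on $n$ and $\ell$.

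Write $u=(t_1,t_4)$, $v=(t_2,t_3)$, and $w=(t_0,t_5)$. Let $\RR$ be the set of
triples $(u,v,w)$ for which $f$ has a rational root, and write $|\RR|=KN^5$. We
will show that $K=O_\ell(N^{1/\ell})$. We may assume that $K\geq8D$.

Prune $\RR$ by repeating the following operations for as long as possible. If a
value of $u$, or a value of $v$, occurs in fewer than $KN^3/4$ remaining triples,
delete those triples. If a pair $(u,v)$ occurs in fewer than $KN/4$ remaining
triples, delete those triples. There are $N^2$ values of $u$, $N^2$ values of
$v$, and $N^4$ pairs. So the surviving set $\RR'$ has at least $KN^5/4$ elements,
and at least $KN/4$ values of $u$ occur in it.

We now build chains whose polynomials $f_j,g_j$ all come from $\RR'$. At each
stage, we require that $F$ remain nonzero as a polynomial in the variables not
yet chosen. When $M$ further variables are chosen, this excludes at most
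$DN^{M-1}$ of their values, as we see by applying the Schwartz--Zippel bound to
one nonzero coefficient.

Since $KN/4>DN$, some $u_0$ occurring in $\RR'$ is permitted; fix it. Suppose that
the first $j-1$ links have been chosen, so that $u_{j-1}$ occurs in $\RR'$. There
are at least $KN^3/4-DN^3\geq KN^3/8$ permitted choices of $(u_j,w_j)$. For each
of these, there are at least $KN/4-DN\geq KN/8$ permitted choices of $w_j'$. We
thus obtain at least $(K^2N^4/64)^\ell$ chains starting at $u_0$ on which
$F\neq0$.

Each of these chains lifts to a rational point of $X_P$ outside $E$. Since $u_0$
is fixed, these points lie in at most $N^{4\ell+2}$ fibers of $\pi$. Hence
$$(K^2N^4/64)^\ell\leq CN^{4\ell+2},$$
and so $K=O_\ell(N^{1/\ell})$. Taking $\ell>1/\epsilon$, we conclude that there
are $O(N^{5+\epsilon})$ polynomials in this case.

\subsection*{Conclusion}

Summing over the $N^{n-6}$ choices of $P$ proves Theorem~\ref{main1}.

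For Theorem~\ref{main2}, we may assume $p\leq1$; put $N=\lfloor1/p\rfloor$. Let
$a$ be one of the six random coefficients. Partition $[0,N)$ into half-open
intervals $J_x$ of length $N\Pr(a=x)\leq1$, for $x\in\Q$. For $y\in[0,1)$, the
set $T(y)=\{x:J_x\cap(y+\Z)\neq\emptyset\}$ has exactly $N$ elements. If $y$ is
uniform, then a uniformly chosen element of $T(y)$ has the same distribution as
$a$. Make this construction independently for the six coefficients, and condition
on the six sets. Cases I and II give the conditional probabilities $O(N^{-1})$
and $O(N^{-1+\epsilon})$, respectively. Since $1/N\leq2p$, this proves
Theorem~\ref{main2}.

\section{Proof of Theorem~\ref{main4}}

Let $\A^n$ have coordinates $\alpha_1,\ldots,\alpha_n$, and write
$f=\prod_i(x-\alpha_i)$. The coefficients $a_i$ are then functions on
$V_G=\A^n/G$, and they define a finite map from $V_G$ to affine space. Every
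polynomial counted by $U_n(G,N)$ lifts to a rational point of $V_G$ at which
$\Disc(f)\neq0$.

Let $Y\subset V_G$ be a geometrically irreducible closed subvariety, of dimension
$r>n-k$, on which $\Disc(f)$ is not identically zero. Let
$$\pi=(a_1,\ldots,a_{n-k}):Y\to B,$$
where $B$ is the closure of the image. We will show that the components of a
general fiber of $\pi$ are of general type.

Let $\widetilde Y\subset\A^n$ be an irreducible component of the preimage of $Y$
that dominates $Y$, and let $\Gamma\subset G$ be its stabilizer. Then
$\C(\widetilde Y)/\C(Y)$ is Galois with group $\Gamma$. For an $r$-element set
$I\subset\{1,\ldots,n\}$, let $d\alpha_I$ be the top-degree form
$\bigwedge_{i\in I}d\alpha_i$ on $\widetilde Y$. Given a horizontal divisor on a
model of $Y$, with uniformizer $t$, extend its absolute value to
$\C(\widetilde Y)$ and put
$$R=\max_i|\alpha_i|.$$
Then $R>1$ if and only if some $a_i$ has a pole. In that case
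$|t|^{-1}\leq|a_i|\leq R^n$.

The first lemma gives the vanishing at infinity. Its Vandermonde argument is the
one in~\cite[Proposition~22]{Bhargava}.

\begin{lemma}\label{infinity}
If $R>1$, then $\|d\alpha_I\|\leq R^{k-\binom{r-k}2}$ for every $I$.
\end{lemma}

\begin{proof}
For $1\leq j\leq n-k$, the power sum $p_j=\sum_i\alpha_i^j$ lies in $\C(B)$, so
$|p_j|\leq1$. Say $|\alpha_1|=R$, and put $\beta_i=\alpha_i/\alpha_1$. The
residues $\bar\beta_i$ are not all zero, and $\sum_i\bar\beta_i^j=0$ for
$1\leq j\leq n-k$. They must therefore take more than $n-k$ distinct nonzero
values. Otherwise an invertible Vandermonde matrix would annihilate the vector of
multiplicities, which is impossible in characteristic zero.

Choose a set $J$ of $n-k$ indices with distinct residues. In the relations
$$\sum_{i=1}^n\beta_i^{j-1}\,d\alpha_i=\frac1j\,\alpha_1^{1-j}\,dp_j
\qquad(1\leq j\leq n-k),$$
the columns indexed by $J$ form an invertible matrix over the valuation ring.
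Hence every $d\alpha_i$ is an integral combination of the $k$ forms $d\alpha_h$
with $h\notin J$ and the $n-k$ forms on the right. By (N1), the former have norm
at most $R$, and the $j$th of the latter has norm at most $R^{1-j}$. A wedge of
$r$ distinct forms from this list thus has norm at most
$R^k\prod_{j=1}^{r-k}R^{1-j}$.
\end{proof}

The second lemma gives the cost of descending from $\widetilde Y$ to $Y$.

\begin{lemma}\label{forms}
Let $W$ be as in Theorem~$\ref{main4}$. For some $q\geq1$, there is a nonzero
$q$-canonical form $\omega$ on $Y$ that is regular along every horizontal divisor
with $R\leq1$, and satisfies
$$\|\omega\|^{1/q}\leq R^W\max_I\|d\alpha_I\|$$
along every horizontal divisor with $R>1$.
\end{lemma}

\begin{proof}
(a) Let $\iota=\ind(G)$, and choose $I$ with $d\alpha_I\neq0$. The form
$$\omega=\bigotimes_{\gamma\in\Gamma}
\gamma\bigl(\Disc(f)\,(d\alpha_I)^{\otimes\iota}\bigr)$$
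is $\Gamma$-invariant, so it descends to $Y$, with $q=\iota|\Gamma|$. The bound
for $R>1$ holds because $\Disc(f)$ has degree $n(n-1)$ in the roots. Now suppose
$R\leq1$. If the divisor is unramified in $\C(\widetilde Y)$, then $\omega$ is
regular because its pullback is. Otherwise, inertia is generated by some
$1\neq g\in G$, and the tame discriminant formula gives
$\ord(\Disc f)\geq\ind(g)\geq\iota$. Since all $\|d\alpha_i\|\leq1$, we get
$\|\omega\|\leq|t|^q$, as required.

In the remaining cases we take $q=1$. It suffices to find a nonzero
$\Gamma$-invariant form $\sum_IQ_I\,d\alpha_I$ on $\widetilde Y$, where the $Q_I$
are polynomials in the roots of degree at most $W$. Indeed, when $R\leq1$, such a
form is regular on $\widetilde Y$. It then has norm less than $1$, so it is
regular on $Y$ by (N2) and~(N3).

(b) The vector fields $\sum_i\alpha_i^j\,\partial/\partial\alpha_i$, for
$0\leq j<n$, are $S_n$-invariant, and they form a basis wherever $\Disc(f)\neq0$.
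Contracting $d\alpha_1\wedge\cdots\wedge d\alpha_n$ with $n-r$ of them therefore
gives a basis of the $r$-forms, consisting of $A_n$-invariant forms. One of these
is nonzero on $\widetilde Y$. As $n-r\leq k-1$, its coefficients have degree at
most $(n-1)+\cdots+(n-k+1)=W$.

(c) Let $f_1,\ldots,f_l$ be the monic factors of $f$ corresponding to the blocks.
The roots are algebraic over their coefficients, so the differentials of some $r$
of these coefficients have a nonzero wedge $\eta$. In terms of the $d\alpha_I$,
the form $\eta$ has coefficients of degree at most $l\binom m2$. It is invariant
under the subgroup $\Gamma_0\subset\Gamma$ that preserves each block.

Choose $x_0\in\C$ so that the functions $y_j=f_j(x_0)$ are distinct. They are the
roots of a polynomial over $\C(Y)$, and they generate the fixed field of
$\Gamma_0$. That field is thus spanned over $\C(Y)$ by the monomials
$y=\prod_jy_j^{e_j}$ with $0\leq e_j\leq l-j$. Since the trace pairing is
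nondegenerate, $\sum_{\gamma\in\Gamma/\Gamma_0}\gamma(y\eta)$ is nonzero for one
such $y$. Its coefficients have degree at most $l\binom m2+m\binom l2=W$.

(d) The two monic factors of $f$, of degrees $m$ and $n-m$, have
$\Gamma$-invariant coefficients. Take a nonzero wedge of the differentials of $r$
of these. Its coefficients have degree at most $\binom m2+\binom{n-m}2=W$.
\end{proof}

Since $\binom n2-\binom{n-2k+1}2=(2k-1)(n-k)$, condition (\ref{condition}) is
equivalent to
$$W+k-\binom{n-2k+1}2<-n.$$
We have $r-k\geq n-2k+1$. So whenever $R>1$, Lemmas~\ref{infinity}
and~\ref{forms} give
$$\|\omega\|^{1/q}<R^{-n}\leq|t|.$$
Thus $\omega$ is regular along all horizontal divisors, and vanishes along those
on which some $a_i$ has a pole. By Lemma~\ref{criterion}, the components of a
general fiber of $\pi$ are of general type.

We now prove, by induction on dimension, that for each closed $Y\subset V_G$
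defined over $\Q$, only $O_Y(N^{n-k})$ separable $f$ with $a_i\in T_i$ lift to
$Y(\Q)$. Replace $Y$ by the components of the Zariski closure of its rational
points with $\Disc(f)\neq0$. We may thus assume that $Y$ is geometrically
irreducible, and that $\Disc(f)$ does not vanish identically on it.

If $\dim Y\leq n-k$, the claim follows from the Schwartz--Zippel bound.
Otherwise, apply Proposition~\ref{exceptional} to $\pi$. The points to be counted
lie in at most $N^{n-k}$ fibers, so at most $CN^{n-k}$ of them lie outside $E$.
By what we have just proven, $E$ is not dense in $Y$. The Zariski closure of the
rational points of $E$ therefore has smaller dimension, and the induction
hypothesis applies to it.

None of the varieties in this induction depends on the sets $T_i$. Taking
$Y=V_G$ proves Theorem~\ref{main4}.

\section{Proof of Theorem~\ref{main3} and Corollary~\ref{cor}}

To prove Theorem~\ref{main3}, put $k=\lfloor(n-4)/7\rfloor$. If $n\leq17$, then
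$k\leq1$, and the result follows from Proposition~\ref{pencil}. So let $n\geq18$,
and let $G\neq S_n$ be transitive.

We may take $W\leq n^2/4$ in Theorem~\ref{main4}. If $G$ is imprimitive, this
follows from~(c), since $m+l\leq n/2+2$. If $G=A_n$, it follows from~(b), since
$kn\leq n^2/7$. Every other primitive group satisfies
$\ind(G)\geq\lfloor\sqrt n\rfloor$ by~\cite[Theorem~12]{Bhargava}, so
$\ind(G)\geq4$ and we may use~(a). Finally,
$$2k(n-k+1)\leq\frac{2(n-4)(6n+11)}{49}=\frac{12n^2-26n-88}{49}
<\frac{n^2-2n}4=\binom n2-\frac{n^2}4.$$
Thus (\ref{condition}) holds, and summing over $G$ proves Theorem~\ref{main3}.

We turn to Corollary~\ref{cor}.

\medskip\noindent
{\bf (a):} With $W=(k-1)(2n-k)/2$, the right side of (\ref{condition}) minus the
left side equals $(n-5k)(n-k+1)/2$. This is positive for
$k=\lfloor(n-1)/5\rfloor$.

\medskip\noindent
{\bf (b):} Since $\ind(G)\geq\lfloor\sqrt n\rfloor$, we may take $W=O(n^{3/2})$.
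Condition (\ref{condition}) reads $\binom{n-2k+1}2>W+n+k$, and so holds whenever
$n-2k$ exceeds a sufficiently large absolute multiple of $n^{3/4}$.

\medskip\noindent
{\bf (c):} Put $k=\lfloor m/4\rfloor$. If $k\leq1$, use Proposition~\ref{pencil}.
Otherwise $2k(n-k+1)<mn/2\leq m(n-m)$, which is (\ref{condition}) for the value
of $W$ in Theorem~\ref{main4}(d).

\begin{thebibliography}{99}

\bibitem{AABL}
N.\ Alon, O.\ Angel, I.\ Benjamini, and E.\ Lubetzky, Sums and products along
sparse graphs, {\it Israel J.\ Math.} {\bf 188} (2012), 353--384.

\bibitem{ARS}
N.\ Alon, I.\ Z.\ Ruzsa, and J.\ Solymosi, Sums, products, and ratios along the
edges of a graph, {\it Publ.\ Mat.} {\bf 64} (2020), 143--155.

\bibitem{UBL}
L.\ Alp\"oge et al., {\it Uniform Bombieri--Lang}, Lean formalization (2026);
quoted here from~\cite[Theorem~2.16]{BP}.

\bibitem{BP}
O.\ Ben-Porath, Enumerative Galois theory via uniform Bombieri--Lang (2026),
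{\tt arXiv:2612.46628}.

\bibitem{Bhargava}
M.\ Bhargava, Galois groups of random integer polynomials and van der Waerden's
Conjecture, {\it Ann.\ of Math.} {\bf 201} (2025), 339--377.

\bibitem{CHM}
L.\ Caporaso, J.\ Harris, and B.\ Mazur, Uniformity of rational points,
{\it J.\ Amer.\ Math.\ Soc.} {\bf 10} (1997), 1--35.

\bibitem{CD}
S.\ Chow and R.\ Dietmann, Enumerative Galois theory for cubics and quartics,
{\it Adv.\ Math.} {\bf 372} (2020), 107282.

\bibitem{FS}
R.\ J.\ Faudree and M.\ Simonovits, On a class of degenerate extremal graph
problems, {\it Combinatorica} {\bf 3} (1983), 83--93.

\bibitem{Gallagher}
P.\ X.\ Gallagher, The large sieve and probabilistic Galois theory, in
{\it Analytic Number Theory}, Proc.\ Sympos.\ Pure Math., Amer.\ Math.\ Soc.,
1973, pp.~91--101.

\bibitem{ODorney}
E.\ M.\ O'Dorney, Galois groups of integer polynomials with prescribed
coefficients (2026), {\tt arXiv:2609.31597}.

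\bibitem{PX}
H.\ T.\ Pham and M.\ W.\ Xu, Irreducibility of random polynomials of bounded
degree, {\it Discrete Anal.} (2021).

\bibitem{SS}
I.\ D.\ Shkredov and J.\ Solymosi, The uniformity conjecture in additive
combinatorics, {\it SIAM J.\ Discrete Math.} {\bf 35} (2021), 307--321.

\bibitem{vdw}
B.\ L.\ van der Waerden, Die Seltenheit der reduziblen Gleichungen und der
Gleichungen mit Affekt, {\it Monatsh.\ Math.\ Phys.} {\bf 43} (1936), 133--147.

\end{thebibliography}
\end{document}
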